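\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Dmx}[1]{D_{\max}(#1)}
\newcommand{\indicator}[1]{\mathbf1_{#1}}

\begin{document}

\title{A short proof of the support transition for maximum diversity\\
on disks and three-dimensional balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajani recently described the measure of maximum diversity for the kernel
$e^{-|x-y|}$ on a ball in dimension two or three. It is the uniform measure
on the boundary up to a critical radius, and beyond that radius it also
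occupies a smaller concentric ball. We give a short proof of this theorem,
including positivity of the density at every point and the presence or
absence of mass on the inner sphere. One maximum principle for the Laplacian
of the potential yields the threshold and the support in both dimensions.
For positivity in the plane, a local argument replaces Abel inversion and
Fredholm equations.
\end{abstract}

\section{Introduction}

For a finite measure $\mu$ on $\R^N$, write $U_\mu=e^{-|\cdot|}*\mu$ for
its potential and $I(\mu)=\int U_\mu\,d\mu$ for its energy. A nonempty
compact set $E\subset\R^N$ has maximum diversity
\[
\Dmx{E}=\bigl(\min I(\mu)\bigr)^{-1},
\]
where $\mu$ ranges over the probability measures on $E$. The minimizer is
unique and is called the maximizing measure, or equilibrium measure, of $E$.
Leinster and Roff asked what it is when $E$ is a ball, and expected it to
live on finitely many concentric spheres \cite[\S10]{leinsterroff2021}.
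Dajani answered the question in dimensions two and three with the following
result \cite[Theorem~1.1]{dajani2026}. Here $B_r$ is the open ball of radius
$r$ about the origin, and $\sigma_r$ is the uniform probability measure on
$\partial B_r$.

\begin{theorem}\label{thm:main}
Let $N\in\{2,3\}$, and let $\mu_R$ be the maximizing measure of
$\overline B_R\subset\R^N$. The equation
\begin{equation}\label{eq:threshold}
e^{-R}=\int e^{-|Re_1-y|}\,d\sigma_R(y)
\end{equation}
has exactly one positive solution $R_N$, with $R_2\approx1.364$ and
$R_3\approx2.729$.
\begin{enumerate}
\item[(i)] For $0<R\le R_N$ one has $\mu_R=\sigma_R$, and
$1/\Dmx{\overline B_R}$ is the right side of \eqref{eq:threshold}.
\item[(ii)] For $R>R_N$ one has
$\supp\mu_R=\overline B_a\cup\partial B_R$ for some $a\in(0,R)$, and
$\mu_R(\partial B_R)>0$. The potential of $\mu_R$ equals
$1/\Dmx{\overline B_R}$ on the support and is strictly larger on the
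mass-free annulus $a<|x|<R$. On $B_a$ the measure has a smooth density
that is positive at every point. Finally, $\mu_R(\partial B_a)>0$ if $N=3$,
and $\mu_R(\partial B_a)=0$ if $N=2$.
\end{enumerate}
\end{theorem}

We prove the whole theorem from calculus, the weak maximum principle and
the classical Fourier transform of $e^{-|x|}$. No result of
\cite{dajani2026} is assumed.

The proof in \cite{dajani2026} has three parts. The threshold is found by
a separate analysis of $U_{\sigma_R}$ in each dimension. The support is
found through $J=(1-\Delta)U$, where $U=U_{\mu_R}$; this requires a bound
for $J$ at interior minima of $U$ and continuity of $J$ up to the boundary
of a mass-free region \cite[Lemmas~3.6 and~3.8]{dajani2026}. The longest
part is pointwise positivity of the planar density. It is read off from a
construction of the measure that uses Abel inversion, a Fredholm equation,
a power series with positive coefficients and a comparison of Yukawa
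potentials in $\R^3$ \cite[\S5, through Theorem~5.8]{dajani2026}.

Here one lemma does the work of the first two parts. Off the support,
$h=\Delta U$ satisfies $\Delta h<h$. A radial region in which $h<0$ cannot
touch an interior minimum of $U$, so we can apply the maximum principle at
a positive distance from the support, where $h$ is smooth
(Lemma~\ref{lem:fill}). No contact bound or boundary trace is needed, and
the same lemma applied to $\sigma_R$ gives the threshold. The third part
becomes local. A zero of the smooth nonnegative density would be a double
zero, and the inequality $\Delta h<h$ would survive there, although $h$
vanishes identically nearby (Proposition~\ref{prop:positive}).

Several ingredients have earlier sources. From \cite{dajani2026} we take
the kernel inequality \eqref{eq:kernels} and the plan of using it to exclude
gaps, the treatment of the outer sphere, and the convexity argument for the
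root of \eqref{eq:threshold}, given there for $N=2$. Our two arguments at
the inner sphere are shortened versions of Dajani's.
Lemma~\ref{lem:fill} adapts to the operator $(1-\Delta)\Delta$ the method of
Carrillo and Shu \cite{carrilloshu2023}, who exclude gaps for radial
minimizers of interaction energies by means of the sign of the bilaplacian
of the kernel. Damelin and Shu use a double zero in the same way to prove
positivity of Riesz equilibrium densities on unions of intervals
\cite[Lemma~3.5]{damelinshu2025}. Our contribution is to show that these
local arguments suffice for all of Theorem~\ref{thm:main}.

\section{Kernel identities}\label{sec:kernels}

Throughout, $N\in\{2,3\}$. Let $K(x)=e^{-|x|}$ and $L(x)=e^{-|x|}/|x|$, with
$L(0)=+\infty$. We write $v(r)$ for the value of a radial function at
$|x|=r$, so that $\Delta v=r^{1-N}(r^{N-1}v')'$. For $r>0$ this formula gives
\begin{equation}\label{eq:kernels}
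(1-\Delta)K=(N-1)L,\qquad
\Delta L=\Bigl(1+(3-N)\frac{1+r}{r^2}\Bigr)L>0.
\end{equation}
Since $\nabla K$ is bounded and $N\ge2$, the origin contributes no point
mass to $\Delta K$, and the first identity is valid for distributions on
$\R^N$. For a nonzero positive measure $\nu$ of compact support, $U_\nu$ is
smooth off $\supp\nu$, and
\begin{equation}\label{eq:sign}
(1-\Delta)\Delta U_\nu(x)=(N-1)\int\Delta L(x-y)\,d\nu(y)>0
\qquad(x\notin\supp\nu).
\end{equation}
If $\nu$ has no atoms, dominated convergence shows that
$U_\nu\in C^1(\R^N)$, with
\begin{equation}\label{eq:gradient}
\nabla U_\nu(x)=-\int(x-y)L(x-y)\,d\nu(y).
\end{equation}

With the convention $\widehat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$, the
formula for the Poisson kernel \cite[Ch.~I, Theorem~1.14]{steinweiss1971}
reads
\begin{equation}\label{eq:fourier}
\widehat K(\xi)=\frac{2\pi}{(1+|\xi|^2)^{3/2}}\quad(N=2),\qquad
\widehat K(\xi)=\frac{8\pi}{(1+|\xi|^2)^{2}}\quad(N=3).
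\end{equation}
Hence $I(\eta)=(2\pi)^{-N}\int\widehat K\,|\widehat\eta|^2\,d\xi>0$ for
every nonzero finite signed measure $\eta$. We recall the standard
consequence.

\begin{lemma}\label{lem:criterion}
The energy has a unique minimizer $\mu_R$ among probability measures on
$\overline B_R$, and $\mu_R$ is rotation invariant. A probability measure
$\mu$ on $\overline B_R$ equals $\mu_R$ if and only if
$U_\mu=\min_{\overline B_R}U_\mu$ on $\supp\mu$. This minimum is then
$I(\mu)$.
\end{lemma}

\begin{proof}
A minimizer exists by weak compactness. For probability measures $\mu,\nu$
on $\overline B_R$,
\[
I(\nu)=I(\mu)+2\int U_\mu\,d(\nu-\mu)+I(\nu-\mu).
\]
If $\mu$ satisfies the condition, the middle term is nonnegative, so $\mu$
is the only minimizer. If $\mu$ is a minimizer, take
$\nu=(1-s)\mu+s\delta_x$ and let $s\downarrow0$ to get $U_\mu(x)\ge I(\mu)$
for every $x\in\overline B_R$. Equality holds on $\supp\mu$, because $U_\mu$
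is continuous and has $\mu$-average $I(\mu)$. Uniqueness implies rotation
invariance.
\end{proof}

\section{Support on balls}\label{sec:support}

\subsection{Mass-free regions}

We start with a radial form of Hopf's lemma.

\begin{lemma}\label{lem:hopf}
Let $0\le s<t$, and let $v$ be a radial function with profile in
$C^1[s,t]\cap C^2(s,t)$ and with $\Delta v<0$ for $s<r<t$. If $v'(\rho)=0$
at an endpoint $\rho\in\{s,t\}$, then $v(r)<v(\rho)$ for $s<r<t$.
\end{lemma}

\begin{proof}
The function $r^{N-1}v'(r)$ decreases strictly and vanishes at $\rho$, so
$v'(r)$ has the sign of $\rho-r$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $\nu$ be a rotation invariant probability measure on $\overline B_R$
without atoms, and put
\[
Z=\Bigl\{x\in B_R:U_\nu(x)=\min_{\overline B_R}U_\nu\Bigr\}.
\]
Assume that $B_R\cap\supp\nu\subset Z$. If $0<a<R$ and
$\partial B_a\subset Z$, then $\overline B_a\subset\supp\nu$.
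\end{lemma}

\begin{proof}
We must show that the open set $\Omega=B_a\setminus\supp\nu$ is empty. The
hypotheses give $\partial\Omega\subset Z$. Points of $Z$ are interior minima
of a $C^1$ function, so $\nabla U_\nu=0$ on $Z$. In $\Omega$ the function
$h=\Delta U_\nu$ is smooth, and $\Delta h<h$ by \eqref{eq:sign}.

Suppose that $\{x\in\Omega:h(x)<0\}$ is nonempty, and let $D$ be one of its
components. By symmetry $D$ is a centered ball or annulus, possibly of inner
radius zero. If $\partial D$ met $Z$, Lemma~\ref{lem:hopf} would make $U_\nu$
smaller than its minimum at points of $D$. So $\partial D$ misses
$\partial\Omega$, which means that $\overline D\subset\Omega$ and $h=0$ on
$\partial D$. Then $h$ attains a negative minimum in $D$, and at that point
$0\le\Delta h<h<0$, which is absurd.

Thus $U_\nu$ is subharmonic in $\Omega$. It takes its minimum value at every
point of $\partial\Omega$, so it is constant in $\Omega$ by the maximum
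principle. Now $h\equiv0$ and $\Delta h<h$ in $\Omega$, and therefore
$\Omega$ is empty.
\end{proof}

\subsection{Boundary measure}

\begin{proposition}\label{prop:threshold}
Equation \eqref{eq:threshold} has exactly one positive solution $R_N$, and
$\mu_R=\sigma_R$ if and only if $R\le R_N$.
\end{proposition}

\begin{proof}
The support of $\sigma_R$ misses $B_R$, so by Lemma~\ref{lem:fill} the
minimum of $U_{\sigma_R}$ over $\overline B_R$ is not attained at any radius
in $(0,R)$. By Lemma~\ref{lem:criterion}, $\mu_R=\sigma_R$ is therefore
equivalent to $U_{\sigma_R}(R)\le U_{\sigma_R}(0)=e^{-R}$, that is, to
\[
\chi(R):=\int e^{R(1-|e_1-y|)}\,d\sigma_1(y)\le1.
\]
Equation \eqref{eq:threshold} says that $\chi(R)=1$. The function $\chi$ is
strictly convex with $\chi(0)=1$, and it tends to infinity because the
exponent is positive near $y=e_1$. Since $1-|e_1-y|<y_1$ for unit vectors
$y\ne\pm e_1$, we have $\chi'(0)<\int y_1\,d\sigma_1(y)=0$. So $\chi-1$ has
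one positive zero, and is negative before it and positive after it.
\end{proof}

\begin{remark}\label{rem:values}
Under $\sigma_1$, the chord length $u=|e_1-y|$ is $2\sin t$ with $t$ uniform
on $[0,\pi/2]$ when $N=2$, and has density $u/2$ on $[0,2]$ when $N=3$. Hence
\[
\chi(R)=e^R\sum_{k\ge0}\frac{(-R)^k}{\Gamma(1+k/2)^2}\quad(N=2),\qquad
\chi(R)=\frac{e^R-(1+2R)e^{-R}}{2R^2}\quad(N=3).
\]
Evaluating these expressions locates the sign change of $\chi-1$ in
$(1.3635,1.3645)$ and in $(2.7285,2.7295)$, respectively.
\end{remark}

\subsection{Support classification}

From now on fix $R>R_N$, and abbreviate $\mu=\mu_R$, $U=U_\mu$ and
$\gamma=I(\mu)=1/\Dmx{\overline B_R}$. By Lemma~\ref{lem:criterion},
$U\ge\gamma$ on $\overline B_R$, with equality on $\supp\mu$.

\begin{proposition}\label{prop:support}
The potential $U$ is $C^1$, and there is $a\in(0,R)$ with
\[
\supp\mu=\{x\in\overline B_R:U(x)=\gamma\}=\overline B_a\cup\partial B_R.
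\]
Moreover $\mu(\partial B_R)>0$.
\end{proposition}

\begin{proof}
By rotation invariance $\mu=p\delta_0+\nu$, where $p\ge0$ and $\nu$ has no
atoms. As $U_\nu$ is radial and $C^1$, we get $U'(0+)=-p$. If $p>0$, then
$U(0)=\gamma$ and $U<\gamma$ nearby, which is impossible. So $\mu$ has no
atoms and $U\in C^1$.

Let $\rho>0$ be the largest radius in the support. Formula
\eqref{eq:gradient} at $x=re_1$ shows that $U'(r)<0$ for all $r\ge\rho$.
Since $U(\rho)=\gamma\le U(R)$, it follows that $\rho=R$, and then that
$U>\gamma$ on some interval $(R-\varepsilon,R)$. The set
$\{r\in[0,R):U(r)=\gamma\}$ is thus compact. It contains a positive number,
because $\mu\ne\sigma_R$ and $\mu(\{0\})=0$. Let $a$ be its maximum. Then
\[
\overline B_a\cup\partial B_R\subset\supp\mu
\subset\{x\in\overline B_R:U(x)=\gamma\}
\subset\overline B_a\cup\partial B_R,
\]
where the first inclusion uses Lemma~\ref{lem:fill} and the last uses the
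choice of $a$. The sphere $\partial B_R$ is a relatively open part of the
support, so its mass is positive.
\end{proof}

We may now write
\begin{equation}\label{eq:form}
\mu=\mu|_{B_a}+m\sigma_a+q\sigma_R,\qquad m\ge0,\quad q>0.
\end{equation}
It remains to examine $\mu|_{B_a}$ and $m$. Put $J=(N-1)L*\mu$. This
function is integrable, and $J=U-\Delta U$ as distributions by
\eqref{eq:kernels}.

\section{Equilibrium on three-dimensional balls}\label{sec:ball}

\begin{proposition}\label{prop:ball}
If $N=3$, then $\mu$ has constant density $\gamma/(8\pi)$ on $B_a$, and
$m>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:fourier}, $8\pi\mu=(1-\Delta)^2U$, and the right side equals
$\gamma$ on $B_a$.

Suppose that $m=0$. Then
$J=\frac{\gamma}{4\pi}L*\indicator{B_a}+2qL*\sigma_R$. The first term is
$C^1$ because $L$ and $\nabla L$ are integrable on $\R^3$, and the second is
smooth in $B_R$. So $h=\Delta U=U-J$ belongs to $C^1(B_R)$. It vanishes on
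$B_a$, whence $h(a)=h'(a)=0$. For $a<r<R$ the equation $(1-\Delta)^2U=0$
says that $\Delta h=2h-U$, which tends to $-\gamma<0$ as $r\downarrow a$.
Lemma~\ref{lem:hopf} applied to $h$ gives $\Delta U=h<0$ on an interval
$(a,a+\delta)$. Since $U'(a)=0$, the same lemma applied to $U$ gives
$U<\gamma$ there, a contradiction.
\end{proof}

\section{Equilibrium on planar disks}\label{sec:disk}

In this section $N=2$.

\subsection{Inner edge}

\begin{proposition}\label{prop:edge}
The circle $\partial B_a$ has mass $m=0$.
\end{proposition}

\begin{proof}
Since $U=\gamma$ on $B_a$, we have $J=\gamma$ almost everywhere there.
Choose points $x_k\to ae_1$ with $J(x_k)=\gamma$. By Fatou's lemma
$J(ae_1)\le\gamma$. On the other hand a chord is no longer than its arc, so
\[
(L*\sigma_a)(ae_1)\ge\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{e^{-2a}}{a|\theta|}\,d\theta=\infty.
\]
Thus $m>0$ would force $J(ae_1)=\infty$.
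\end{proof}

\subsection{Positivity of the density}

Smoothness of the density is an instance of the pseudolocal property of
$(1-\Delta)^{3/2}$. We include the usual proof.

\begin{lemma}\label{lem:smooth}
The measure $\mu|_{B_a}$ has a density $f\in C^\infty(B_a)$.
\end{lemma}

\begin{proof}
Let $T$ be the even tempered distribution with
$\widehat T=1/\widehat K=(1+|\xi|^2)^{3/2}/(2\pi)$. Then $\mu=T*U$, in the
sense that $\int\psi\,d\mu=\int U\,(T*\psi)\,dx$ for test functions $\psi$.
For each multi-index $\beta$, the Fourier transform of
$|x|^{2k}\partial^\beta T$ is smooth and $O(|\xi|^{3+|\beta|-2k})$ at
infinity, hence integrable for large integers $k$. So $T$ is smooth away
from the origin, and each of its derivatives is bounded on $|x|\ge\delta$
for every $\delta>0$.

Given $0<b<a$, choose $\phi\in C_c^\infty(B_a)$ equal to one on $B_b$. Then
$U=\gamma\phi+(1-\phi)U$, so on $B_b$ the distribution $\mu$ agrees with the
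function
\[
\gamma\,(T*\phi)(x)+\int_{|y|\ge b}T(x-y)\bigl(1-\phi(y)\bigr)U(y)\,dy.
\]
The first term is smooth. As $U\in L^1(\R^2)$, the second may be
differentiated under the integral any number of times in $B_b$.
\end{proof}

\begin{proposition}\label{prop:positive}
The density $f$ is positive at every point of $B_a$.
\end{proposition}

\begin{proof}
Suppose that $f(x_0)=0$ for some $x_0\in B_a$. Since $f\ge0$, also
$\nabla f(x_0)=0$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and
$\zeta=1$ near the origin. For small $\varepsilon>0$ put
\[
f_\varepsilon(y)=\zeta\Bigl(\frac{y-x_0}{\varepsilon}\Bigr)f(y),\qquad
\nu_\varepsilon=\mu-f_\varepsilon\,dy.
\]
For $|y-x_0|\le\varepsilon$ we have $f=O(\varepsilon^2)$ and
$\nabla f=O(\varepsilon)$, so $|\Delta f_\varepsilon|\le C$ with $C$
independent of $\varepsilon$. The measure $\nu_\varepsilon$ vanishes near
$x_0$, and $\nu_\varepsilon\ge q\sigma_R$ by \eqref{eq:form}. Both terms of
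$U=K*f_\varepsilon+U_{\nu_\varepsilon}$ are smooth near $x_0$, and their sum
is constant there. Using \eqref{eq:kernels}, \eqref{eq:sign} and
$\int_{B_\varepsilon}L\,dx\le2\pi\varepsilon$, we obtain
\begin{align*}
0=(1-\Delta)\Delta U(x_0)
&=(L*\Delta f_\varepsilon)(x_0)+\int\Delta L(x_0-y)\,d\nu_\varepsilon(y)\\
&\ge-2\pi C\varepsilon+q\int\Delta L(x_0-y)\,d\sigma_R(y).
\end{align*}
The last term is positive and does not depend on $\varepsilon$. This is a
contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:threshold} and Remark~\ref{rem:values} give the
assertions about $R_N$. They also give part (i), because $I(\sigma_R)$ is
the constant value of $U_{\sigma_R}$ on $\partial B_R$. In part (ii), the
support, the outer mass and the strict inequality on the annulus come from
Proposition~\ref{prop:support}. The density and the inner mass come from
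Proposition~\ref{prop:ball} when $N=3$, and from
Proposition~\ref{prop:edge}, Lemma~\ref{lem:smooth} and
Proposition~\ref{prop:positive} when $N=2$.
\end{proof}

\section{Discussion}

The proof never computes the inner radius or the planar density. Formulas
for them, real analyticity of that density, and the asymptotics at the inner
edge and at the threshold are further results of \cite{dajani2026}. They
are not part of Theorem~\ref{thm:main} and are not reproved here.

In Section~\ref{sec:support} the bound $N\le3$ enters only through the
inequality $\Delta L>0$. For $N\ge4$ the expression for $\Delta L$ in
\eqref{eq:kernels} is negative near the origin, so our proof of
Lemma~\ref{lem:fill} does not apply. The computations in
\cite[Appendix~B]{dajani2026}, which find isolated interior spheres for
$N=4,5$, suggest that the lemma itself fails in those dimensions.

\end{document}
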